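\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{A generalized Ramsey number between the linear and quadratic thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ that has at least $q$ colors on every $p$ vertices. Erd\H{o}s and Gy\'arf\'as found the values of $q$ at which this function becomes linear and quadratic in $n$. We determine its exponent in a case between these thresholds by proving that $f(n,7,19)=n^{3/2+o(1)}$. To our knowledge this is the first pair $(p,q)$ shown to have an exact exponent strictly between $1$ and $2$. The previous upper bound was $n^{5/3}$, up to a logarithmic factor. Our coloring combines an algebraic construction in characteristic two, Behrend's method, and a random recursive embedding.
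\end{abstract}

\maketitle

\section{Introduction}

The following problem goes back to Erd\H{o}s and Shelah \cite{E75}.

\begin{definition}
An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if at least $q$ different colors appear inside every set of $p$ vertices. We write $f(n,p,q)$ for the fewest colors that such a coloring can use.
\end{definition}

Throughout, $p$ and $q$ are fixed and $n\to\infty$. Erd\H{o}s and Gy\'arf\'as \cite{EG97} used the Local Lemma to prove
\begin{equation}\label{eqn:LLL}
f(n,p,q)=O\Big(n^{\frac{p-2}{\binom p2-q+1}}\Big).
\end{equation}
They also showed that $f(n,p,q)$ first has linear order at $q_{\text{lin}}(p)=\binom p2-p+3$ and first has quadratic order at $q_{\text{quad}}(p)=\binom p2-\lfloor p/2\rfloor+2$. Bennett, Cushman and Dudek \cite{BCD} studied the leading constants at these two thresholds and related them to the extremal problem of Brown, Erd\H{o}s and S\'os.

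Between the thresholds, even the exponent of $n$ is usually unknown. Axenovich \cite{A00} proved that $f(n,5,9)=n^{1+o(1)}$. Lower bounds in this range were obtained by S\'ark\"ozy and Selkow \cite{SS01}, by Fish, Pohoata and Sheffer \cite{FPS20}, and by Balogh, English, Heath and Krueger \cite{BEHK23}. However, we know of no earlier result of the form $f(n,p,q)=n^{\alpha+o(1)}$ with $1<\alpha<2$. The purpose of this note is to prove one.

For $p\le 6$, the only values of $q$ strictly between the thresholds are equal to $q_{\text{lin}}+1$. For $p=7$ we have $q_{\text{lin}}=17$ and $q_{\text{quad}}=20$. Thus $(7,19)$ is the first pair that is below the quadratic threshold and at least two steps above the linear one.

\begin{theorem}\label{thm:main}
We have
\begin{equation}\label{eqn:main}
\Big(\frac12-o(1)\Big)n^{3/2}\le f(n,7,19)\le n^{3/2}e^{O(\sqrt{\log n})}.
\end{equation}
In particular, $f(n,7,19)=n^{3/2+o(1)}$.
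\end{theorem}

The main contribution is the upper bound. It rests on an explicit coloring of a complete bipartite graph.

\begin{theorem}\label{thm:bip}
Let $m\ge4$ be a power of $2$ and let $N=m^2/2$. There is a proper edge-coloring of $K_{N,N}$ with at most $m^3e^{O(\sqrt{\log m})}$ colors in which every subgraph $H$ on at most seven vertices receives at least $|E(H)|-2$ colors.
\end{theorem}

\subsection{Comparison to previous bounds}

The general bound \eqref{eqn:LLL} gives $f(n,7,19)=O(n^{5/3})$. A theorem of Bennett, Delcourt, Li and Postle \cite{BDLP} improves this to $O((n^5/\log n)^{1/3})$. Theorem \ref{thm:main} shows that these probabilistic bounds are off by a power of $n$.

The exponent in the lower bound is not new. Krueger \cite{K20} studied the number $f(K_n,P_v,q)$ of colors needed so that every path on $v$ vertices gets at least $q$ colors. Among the cases he left open is $f(K_n,P_7,4)$, which he placed between $\Omega(n^{3/2}/\log n)$ and $O(n^{5/3})$. In a $(7,19)$-coloring every path on seven vertices has at least four colors, so Theorem \ref{thm:main} closes this gap as well, giving
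\[
f(K_n,P_7,4)=n^{3/2+o(1)}.
\]
For cliques the lower bound has a short proof with no logarithmic loss, and we include it.

Below the linear threshold, algebraic colorings are known to give the exact exponents $f(n,4,4)=n^{1/2+o(1)}$ (Mubayi \cite{M04}), $f(n,5,5)=n^{1/3+o(1)}$ (Cameron and Heath \cite{CH18}) and $f(n,5,6)=n^{1/2+o(1)}$ (Cameron \cite{C19}). We follow their plan of refining an algebraic coloring with $n^{o(1)}$ further colors. As in \cite{A00}, our refinement comes from Behrend's construction \cite{B46}. One configuration that we must avoid corresponds to a $3\times3$ grid in a triple system. The idea of excluding grids by a factorizing polynomial identity is due to Gishboliner and Shapira \cite{GS22}, and Kong, Shangguan and Wang \cite{KSW} combined such an identity with progression-free sets. Here a single coloring has to exclude the grid together with several seven-vertex configurations. We achieve this by working in the multiplicative group of a field of characteristic two.

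\subsection{Structure of the note}

Section \ref{sec:lower} fixes terminology and proves the lower bound in \eqref{eqn:main}. Section \ref{sec:bip} proves Theorem \ref{thm:bip} and two further properties of the bipartite coloring. Section \ref{sec:upper} assembles copies of that coloring into a $(7,19)$-coloring of $K_n$. Section \ref{sec:con} lists some open questions.

\section{The lower bound}\label{sec:lower}

In an edge-colored graph, a \emph{repeat} is an unordered pair of distinct edges of the same color. Three distinct repeats are \emph{independent} unless they are the three pairs formed from a single set of three edges. A family of repeats \emph{spans} the endpoints of all of its edges.

\begin{observation}\label{obs:repeats}
An edge-colored graph $H$ has at most $|E(H)|-3$ colors if and only if it contains three independent repeats. Hence, for $n\ge7$, a coloring of $K_n$ is a $(7,19)$-coloring if and only if any three independent repeats span at least eight vertices.
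\end{observation}

\begin{proof}
Consider the graph with vertex set $E(H)$ whose edges are the repeats. Its components are the color classes, so the size of a largest forest in it is $|E(H)|$ minus the number of colors. Three distinct repeats form a forest exactly when they are independent. The second statement follows because $19=\binom72-2$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eqn:main}]
Let $\chi$ be a $(7,19)$-coloring of $K_n$ with $k$ colors. Three repeats among the edges at one vertex span at most seven vertices. So by Observation \ref{obs:repeats}, the $n-1$ edges at any vertex have at least $n-3$ colors. In particular, no color appears more than three times at a vertex. Moreover, deleting at most two edges for each vertex leaves a properly colored graph $G$ with $e\ge\binom n2-2n$ edges.

Call a sequence $(v_0,v_1,v_2,v_3)$ \emph{good} if $v_0v_1$ and $v_2v_3$ are distinct edges of $G$ with the same color. Its four vertices are then distinct. Its \emph{type} is the pair $(v_0,\chi(v_1v_2))$. If color $\alpha$ is used on $e_\alpha$ edges of $G$, then by convexity the number of good sequences is
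\[
\sum_\alpha 4e_\alpha(e_\alpha-1)\ge 4\Big(\frac{e^2}{k}-e\Big).
\]

We show that at most four good sequences have any given type $(v_0,\beta)$. Suppose there are five, and let $(v_0,v_1,v_2,v_3)$ be one of them. Since $G$ is properly colored, a good sequence $(v_0,w_1,w_2,w_3)$ is determined by $(w_1,w_2)$. At most three sequences of this type have $w_1=v_1$, and at most one has $(w_1,w_2)=(v_2,v_1)$. So one of the five has $w_1\ne v_1$ and $w_1w_2\ne v_1v_2$. Then
\[
\{v_0v_1,\,v_2v_3\},\qquad \{v_0w_1,\,w_2w_3\},\qquad \{v_1v_2,\,w_1w_2\}
\]
are three distinct repeats. The first two have different colors, so the three are independent. They span at most seven vertices, a contradiction.

There are at most $nk$ types, so $e^2/k-e\le nk$. If $k\le n^{3/2}$, this gives
\[
nk^2\ge e^2-ek=\Big(\frac14-o(1)\Big)n^4,
\]
and the bound follows.
\end{proof}

\section{Coloring complete bipartite graphs}\label{sec:bip}

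\subsection{The construction}

We start with the form of Behrend's construction \cite{B46} that we need.

\begin{lemma}\label{lem:behrend}
Let $\Gamma$ be a multiplicative cyclic group of order $N\ge3$. There is a function $\kappa$ on $\Gamma$, taking $e^{O(\sqrt{\log N})}$ values, with the following property. If $\kappa(g_0)=\kappa(g_1)=\kappa(g_2)=\kappa(g_3)$ and $g_1g_2g_3=g_0^3$, then $g_0=g_1=g_2=g_3$.
\end{lemma}

\begin{proof}
Identify $\Gamma$ with $\{0,\ldots,N-1\}$ under addition modulo $N$. Let $d=\lceil\sqrt{\log N}\rceil$ and $M=\lceil e^{\sqrt{\log N}}\rceil$. Each $g$ has $d$ digits $g^{(0)},\ldots,g^{(d-1)}$ in base $3M$. Let $\kappa(g)$ record $\lfloor 3g/N\rfloor$, all the numbers $\lfloor g^{(i)}/M\rfloor$, and $\sum_i (g^{(i)})^2$. It takes at most $3^{d+1}\cdot 9dM^2=e^{O(\sqrt{\log N})}$ values.

Suppose that $\kappa$ is constant on $g_0,\ldots,g_3$ and $g_1+g_2+g_3\equiv3g_0\pmod N$. Since $|g_j-g_0|<N/3$ for each $j$, the congruence is an equality of integers. Similarly,
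\[
\big|g_1^{(i)}+g_2^{(i)}+g_3^{(i)}-3g_0^{(i)}\big|<3M
\]
for each $i$, so the equality holds digit by digit. Thus the digit vector of $g_0$ is the average of three vectors with the same Euclidean norm as itself. By strict convexity, all four vectors are equal.
\end{proof}

Taking $g_3=g_0$ shows that the lemma also applies to the equation $g_1g_2=g_0^2$.

Let $m\ge4$ be a power of $2$, and let $\F$ be the field with $m$ elements. Let $A$ be the complement of an additive subgroup of index two in $\F$. Then $|A|=m/2$, $0\notin A$, and
\begin{equation}\label{eqn:sumfree}
a+a'+a''\ne0\qquad\text{for all }a,a',a''\in A.
\end{equation}
Let $\kappa$ be given by Lemma \ref{lem:behrend} for the cyclic group $\F\setminus\{0\}$. Put $\Omega=A\times\F$, and let $X$ and $Y$ be disjoint copies of $\Omega$. We color the edge between $x=(a,s)\in X$ and $y=(b,t)\in Y$ with
\begin{equation}\label{eqn:color}
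c(xy)=\big(z,\ s+az,\ t+bz,\ \kappa(a),\ \kappa(b)\big),\qquad\text{where } z=ab.
\end{equation}
This uses at most $m^3e^{O(\sqrt{\log m})}$ colors. The construction is symmetric in $X$ and $Y$.

Given the color, either one of $a$ and $b$ determines the edge. So the coloring is proper, and each color class has at most $m/2$ edges.

Let $\{xy,x'y'\}$ be a repeat, with $x=(a,s)$, $x'=(a',s')$, $y=(b,t)$ and $y'=(b',t')$. We call $\{x,x'\}$ its \emph{$X$-pair}, $\{y,y'\}$ its \emph{$Y$-pair}, and $z=ab=a'b'$ its \emph{slope}. We say that it \emph{matches} $x$ with $y$ and $x'$ with $y'$. Since $\F$ has characteristic two, we have
\begin{equation}\label{eqn:repeat}
\begin{gathered}
a\ne a',\qquad \kappa(a)=\kappa(a'),\qquad s+s'=z(a+a'),\\
b\ne b',\qquad \kappa(b)=\kappa(b'),\qquad t+t'=z(b+b').
\end{gathered}
\end{equation}

\begin{claim}\label{clm:two}
If two distinct repeats have the same $X$-pair, then their $Y$-pairs are disjoint and have the same set of first coordinates. The same holds with $X$ and $Y$ exchanged. Consequently, any two distinct repeats span at least six vertices.
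\end{claim}

\begin{proof}
By \eqref{eqn:repeat}, the $X$-pair determines the slope $z$. It therefore determines the first coordinates $b=z/a$ and $b'=z/a'$. Either vertex of the $Y$-pair then determines the other through $t+t'=z(b+b')$, and so determines the repeat. This proves the first statement, and the second follows by symmetry.

For the last statement, two repeats that share an $X$-pair or a $Y$-pair span $2+4$ vertices. Otherwise they span at least $3+3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bip}}

By Observation \ref{obs:repeats}, it remains to prove the following.

\begin{claim}\label{clm:three}
In the coloring \eqref{eqn:color}, any three independent repeats span at least eight vertices.
\end{claim}

\begin{proof}
Suppose that three independent repeats span at most seven vertices. By symmetry we may assume that at most three of these vertices lie in $X$. Then either two of the $X$-pairs coincide, or the three $X$-pairs form a triangle.

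\medskip
\noindent\textbf{Case 1: two of the $X$-pairs coincide.}
Let this pair consist of $x=(a,s)$ and $x'=(a',s')$, and let $z$ be its slope. By Claim \ref{clm:two}, the two repeats span four vertices of $Y$, each with first coordinate $b=z/a$ or $b'=z/a'$.

The third repeat has a different $X$-pair, since otherwise we would have $2+6$ vertices. We may assume that this pair is $\{x,x''\}$, where $x''=(a'',s'')\notin\{x,x'\}$. We have now found seven vertices. So the third $Y$-pair lies among the four vertices above, and by \eqref{eqn:repeat} its first coordinates are $b$ and $b'$.

If the third repeat matches $x$ with the vertex of first coordinate $b$, then its slope is $z$. This gives $a''=z/b'=a'$ and $s''=s+z(a+a')=s'$, contrary to $x''\ne x'$. Otherwise $ab'=a''b$, which gives $a'a''=a^2$. Since $\kappa(a)=\kappa(a')=\kappa(a'')$, Lemma \ref{lem:behrend} yields $a=a'$, a contradiction.

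\medskip
\noindent\textbf{Case 2: the $X$-pairs form a triangle.}
Let its vertices be $x_i=(a_i,s_i)$ for $i=1,2,3$. Write $R_{ij}$ for the repeat with $X$-pair $\{x_i,x_j\}$, and $z_{ij}$ for its slope. By \eqref{eqn:repeat}, the elements $a_1,a_2,a_3$ are distinct and have the same value of $\kappa$. Adding the three equations $s_i+s_j=z_{ij}(a_i+a_j)$ gives
\begin{equation}\label{eqn:triangle}
z_{12}(a_1+a_2)+z_{23}(a_2+a_3)+z_{13}(a_1+a_3)=0.
\end{equation}

By Claim \ref{clm:two} the three $Y$-pairs are distinct. They cover at most four vertices, so they form a star, a path or a triangle. In particular they form a connected graph, and so $\kappa$ is constant on the first coordinates of its vertices.

We first check that the three slopes are distinct. If two are equal, then \eqref{eqn:triangle} shows that all three have a common value $z$. By \eqref{eqn:repeat} and connectivity, $s+az$ is then constant on our vertices in $X$, and $t+bz$ is constant on our vertices in $Y$. So all the edges of the three repeats have one color. There is only one edge of that color at each $x_i$, so the repeats are not independent, a contradiction.

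\medskip
\noindent\emph{Case 2a: the $Y$-pairs form a star.}
Let $b$ be the first coordinate of its center. Then $z_{ij}\in\{ba_i,ba_j\}$. Since the slopes are distinct, after relabeling we have $z_{12}=ba_1$, $z_{23}=ba_2$ and $z_{13}=ba_3$. The three leaves therefore have first coordinates
\[
ba_1/a_2,\qquad ba_2/a_3,\qquad ba_3/a_1.
\]
Their product is $b^3$. Lemma \ref{lem:behrend} gives $a_1=a_2$, a contradiction.

\medskip
\noindent\emph{Case 2b: the $Y$-pairs form a path or a triangle.}
Label the vertices so that $R_{12}$, $R_{23}$ and $R_{13}$ have $Y$-pairs $\{y_0,y_1\}$, $\{y_1,y_2\}$ and $\{y_2,y_3\}$ respectively, where possibly $y_3=y_0$. Let $b_i$ be the first coordinate of $y_i$, and put $z=z_{23}$. Then
\[
z_{12}\in\{a_1b_1,\,a_2b_1\},\qquad z_{13}\in\{a_1b_2,\,a_3b_2\}.
\]

Suppose first that $R_{23}$ matches $x_2$ with $y_1$, so that $b_1=z/a_2$ and $b_2=z/a_3$. Since the slopes are distinct, $z_{12}=za_1/a_2$ and $z_{13}=za_1/a_3$. Multiplying \eqref{eqn:triangle} by $a_2a_3/z$ gives
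\[
0=a_1a_3(a_1+a_2)+a_2a_3(a_2+a_3)+a_1a_2(a_1+a_3)=(a_2+a_3)(a_1^2+a_2a_3).
\]
Hence $a_2a_3=a_1^2$, contradicting Lemma \ref{lem:behrend}.

So $R_{23}$ matches $x_3$ with $y_1$, and we have $b_1=z/a_3$ and $b_2=z/a_2$. Four possibilities remain.

\begin{enumerate}
\item $z_{12}=za_1/a_3$ and $z_{13}=za_1/a_2$. Multiplying \eqref{eqn:triangle} by $a_2a_3/z$ gives
\[
0=a_1a_2(a_1+a_2)+a_2a_3(a_2+a_3)+a_1a_3(a_1+a_3)=(a_1+a_2)(a_2+a_3)(a_1+a_3).
\]
This is impossible, since the $a_i$ are distinct.

\item $z_{12}=za_2/a_3$ and $z_{13}=za_3/a_2$. The same multiplication gives
\[
0=a_2^2(a_1+a_2)+a_2a_3(a_2+a_3)+a_3^2(a_1+a_3)=(a_2+a_3)^2(a_1+a_2+a_3).
\]
This is impossible by \eqref{eqn:sumfree}.

\item $z_{12}=za_1/a_3$ and $z_{13}=za_3/a_2$. Here $R_{12}$ matches $x_2$ with $y_0$, and $R_{13}$ matches $x_1$ with $y_3$. Thus
\[
b_0b_3=\frac{za_1}{a_2a_3}\cdot\frac{za_3}{a_1a_2}=b_2^2.
\]
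Lemma \ref{lem:behrend} gives $b_2=b_3$, contrary to \eqref{eqn:repeat}.

\item $z_{12}=za_2/a_3$ and $z_{13}=za_1/a_2$. Here $R_{12}$ matches $x_1$ with $y_0$, and $R_{13}$ matches $x_3$ with $y_3$. Thus
\[
b_0b_3=\frac{za_2}{a_1a_3}\cdot\frac{za_1}{a_2a_3}=b_1^2.
\]
Lemma \ref{lem:behrend} gives $b_0=b_1$, contrary to \eqref{eqn:repeat}.
\end{enumerate}
This exhausts all cases.
\end{proof}

\subsection{Degenerate quadruples}

To color $K_n$ we must also color the edges inside $X$ and inside $Y$. A repeat lying inside one part can combine with two repeats of \eqref{eqn:color} on only seven vertices. We now show that this happens only when its four vertices are in a rare special position.

For a pair $P=\{(a,s),(a',s')\}\subseteq\Omega$ with $a\ne a'$, put
\[
z(P)=\frac{s+s'}{a+a'},\qquad \pi(P)=\Big\{\frac{z(P)}{a},\frac{z(P)}{a'}\Big\}.
\]
If $P$ is the $X$-pair of a repeat, then $\pi(P)$ is the set of first coordinates of its $Y$-pair, and vice versa.

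\begin{definition}
A set $Q$ of four points of $\Omega$ is \emph{degenerate} if two of its points have the same first coordinate, or if it contains distinct pairs $P,P'$ with $\pi(P)\cap\pi(P')\ne\emptyset$.
\end{definition}

\begin{claim}\label{clm:mixed}
Let $Q$ be a set of four vertices contained in $X$ or contained in $Y$. If $Q$ and two distinct repeats of \eqref{eqn:color} together span at most seven vertices, then $Q$ is degenerate.
\end{claim}

\begin{proof}
By symmetry assume that $Q\subseteq X$. The two $Y$-pairs cover at most three vertices.

If they cover exactly three, then both $X$-pairs lie in $Q$. These $X$-pairs $P,P'$ are distinct by Claim \ref{clm:two}. The first coordinate of the common vertex of the $Y$-pairs lies in $\pi(P)\cap\pi(P')$.

Otherwise the $Y$-pairs coincide. By Claim \ref{clm:two}, the $X$-pairs are disjoint and have the same two first coordinates. At least three of their four vertices lie in $Q$, and two of those three share a first coordinate.
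\end{proof}

\begin{claim}\label{clm:count}
Fix $w_1,w_2\in\Omega$ with different first coordinates. There are at most $200m^3$ ordered pairs $(w_3,w_4)$ for which $\{w_1,w_2,w_3,w_4\}$ is a degenerate set.
\end{claim}

\begin{proof}
Write $w_i=(a_i,s_i)$. At most $5m^3$ choices have two equal first coordinates, so assume that the $a_i$ are distinct. Write $a(u)$ for the first coordinate of a point $u$. There are $15\cdot4=60$ ways to choose distinct pairs $P,P'$ and points $u\in P$, $u'\in P'$. It suffices to show that in each case the equation
\begin{equation}\label{eqn:degenerate}
\frac{z(P)}{a(u)}=\frac{z(P')}{a(u')}
\end{equation}
has at most $3m^3$ solutions $(w_3,w_4)$.

For fixed $a_3,a_4$, equation \eqref{eqn:degenerate} is linear in $(s_3,s_4)$. It has at most $m$ solutions whenever $s_3$ or $s_4$ has a nonzero coefficient. This is always the case if $w_3$ or $w_4$ lies in exactly one of $P$ and $P'$.

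Otherwise we may assume that $P=\{w_3,w_1\}$ and $P'=\{w_3,w_2\}$. The coefficient of $s_3$ then vanishes exactly when
\[
(a_3+a_1)\,a(u)+(a_3+a_2)\,a(u')=0.
\]
As a polynomial in $a_3$, the left side has degree two if exactly one of $u,u'$ is $w_3$. If both or neither of them is $w_3$, it has degree one, with leading coefficient $a_1+a_2\ne0$. So it vanishes for at most two values of $a_3$. Altogether there are at most $m^2\cdot m+2m\cdot m^2=3m^3$ solutions.
\end{proof}

\section{The upper bound}\label{sec:upper}

We split $K_n$ into complete bipartite graphs by repeated halving, and color each of them by \eqref{eqn:color} with its own palette. Separate palettes are affordable because the exponent $3/2$ exceeds $1$. We then refine the coloring so that no repeat is degenerate at a higher level of the splitting.

\subsection{A preliminary coloring}

Starting with $V(K_n)$, split every set $U$ with $|U|\ge2$ into halves $X_U$ and $Y_U$ whose sizes differ by at most one, and continue with these halves. Let $\mc U$ be the family of sets that get split. Any two members of $\mc U$ are disjoint or nested. If $U'\subsetneq U$ are members, then $U'$ lies in one half of $U$. Each edge of $K_n$ joins $X_U$ to $Y_U$ for exactly one $U\in\mc U$, and we say that it \emph{belongs to} $U$.

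Members of $\mc U$ occur only at depths $i$ with $2^i<n$. At depth $i$ there are at most $2^i$ of them, each of size at most $\lceil n/2^i\rceil\le 2n/2^i$. Hence
\begin{equation}\label{eqn:sum}
\sum_{U\in\mc U}|U|^{3/2}\le\sum_{i\ge0}2^i\Big(\frac{2n}{2^i}\Big)^{3/2}=O(n^{3/2}).
\end{equation}
Also, each member of $\mc U$ is properly contained in at most $\log_2n$ others.

For $U\in\mc U$, let $m_U$ be the least power of $2$ with $m_U^2\ge4|U|$. Then $4\le m_U<4\sqrt{|U|}$. Let $\Omega_U$ and $c_U$ be the set and the coloring of Section \ref{sec:bip} for $m=m_U$, so that $|\Omega_U|=m_U^2/2\ge2|U|$. Choose injections $\phi_U\colon U\to\Omega_U$ uniformly and independently at random. For $x\in X_U$ and $y\in Y_U$, put
\[
\chi_0(xy)=\big(U,\ c_U(\phi_U(x)\phi_U(y))\big).
\]
By \eqref{eqn:sum}, the coloring $\chi_0$ uses at most $n^{3/2}e^{O(\sqrt{\log n})}$ colors.

Every color class of $\chi_0$ is a matching of at most $m_U$ edges, all belonging to a single $U$. We say that a repeat \emph{belongs to} $U$ if its edges do. It then has two vertices in each half of $U$.

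\subsection{Refining the coloring}

Let $e$ be an edge belonging to $U'$. Call $e$ \emph{exceptional} if there is some $U\in\mc U$ with $U\supsetneq U'$ such that $\phi_U$ gives the endpoints of $e$ the same first coordinate. At most $m_U$ points of $\Omega_U$ have any given first coordinate. So by \eqref{eqn:sum}, the number of exceptional edges is always at most
\[
\sum_{U\in\mc U}|U|\,m_U=O(n^{3/2}).
\]

Let $\{e,e'\}$ be a repeat of $\chi_0$ belonging to $U'$, and let $U\in\mc U$ satisfy $U\supsetneq U'$. We say that $e$ and $e'$ \emph{conflict at $U$} if $\phi_U(e\cup e')$ is degenerate. They \emph{conflict} if they conflict at some such $U$.

\begin{claim}\label{clm:conflicts}
The maps $\phi_U$ can be chosen so that every non-exceptional edge conflicts with $O(\log^2n)$ other edges.
\end{claim}

\begin{proof}
Fix an edge $e$ belonging to $U'$ and a member $U\supsetneq U'$ of $\mc U$. Write $m=m_U$. Condition on $\phi_{U'}$, which determines the color class $M$ of $e$. Note that $|M|\le m_{U'}\le m$. Condition also on the images of the endpoints of $e$ under $\phi_U$. We may assume that they have different first coordinates, since otherwise $e$ is exceptional.

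Take any $j$ other edges of the matching $M$, and reveal the images of their endpoints under $\phi_U$ one edge at a time. At every stage at least $|\Omega_U|/2=m^2/4$ points are still unused. So the next edge is mapped to any given ordered pair with conditional probability at most $16/m^4$. By Claim \ref{clm:count}, it conflicts with $e$ at $U$ with conditional probability at most $3200/m$. Therefore the probability that $e$ conflicts at $U$ with at least $j$ edges is at most
\[
\binom mj\Big(\frac{3200}{m}\Big)^j\le\frac{3200^j}{j!}.
\]
For $j=\lceil\log n\rceil$ this is $n^{-\omega(1)}$. There are at most $n^2\log_2n$ choices of $e$ and $U$. By the union bound, with positive probability every non-exceptional edge conflicts with at most $j\log_2n$ edges in total.
\end{proof}

Fix maps as in Claim \ref{clm:conflicts}. Give each exceptional edge a new color of its own. Greedily split the remaining edges of each color class of $\chi_0$ into $O(\log^2n)$ classes, none of which contains two conflicting edges. The resulting coloring $\chi$ refines $\chi_0$. The number of colors it uses is at most
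\[
O(n^{3/2})+O(\log^2n)\cdot n^{3/2}e^{O(\sqrt{\log n})}=n^{3/2}e^{O(\sqrt{\log n})}.
\]

\subsection{Proof of the upper bound in \eqref{eqn:main}}

We verify that $\chi$ is a $(7,19)$-coloring. By Observation \ref{obs:repeats}, if it is not, then it has three independent repeats spanning at most seven vertices. These are also independent repeats of $\chi_0$, and none of them consists of two conflicting edges.

Each repeat has four vertices, so any two of the three share a vertex. The members of $\mc U$ to which they belong are therefore nested. Let $U$ be the largest of these members. There are three cases.

If all three repeats belong to $U$, we contradict Claim \ref{clm:three}.

If exactly two belong to $U$, then the four vertices of the third lie in one half of $U$. By Claim \ref{clm:mixed}, their image under $\phi_U$ is degenerate. So the two edges of the third repeat conflict, a contradiction.

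Suppose that exactly one belongs to $U$. The other two share a vertex, so they lie in the same half of $U$. The first repeat has two vertices in the opposite half, so it is enough to show that the other two span at least six vertices. If they belong to the same member of $\mc U$, this is Claim \ref{clm:two}. If not, they belong to members $U''\subsetneq U'$. One of them then has four vertices in one half of $U'$, while the other has two vertices in the opposite half of $U'$. In both situations the three repeats span at least eight vertices, a contradiction.

Thus $\chi$ is a $(7,19)$-coloring, and Theorem \ref{thm:main} is proved. \qed

\section{Concluding remarks}\label{sec:con}

Theorem \ref{thm:main} determines the exponent of $f(n,7,19)$ but not its order of magnitude. The main loss comes from Lemma \ref{lem:behrend}, and we do not know whether some loss is necessary.

\begin{question}
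Is $f(n,7,19)=O(n^{3/2})$?
\end{question}

Our construction is specific to seven vertices, since it depends on the factorizations in Case 2b. We were not able to extend it to an infinite family of pairs $(p,q)$. It also does not address the conjectures in \cite{BCD} about limits at and above the thresholds. The natural next step is the following.

\begin{question}
What is the exponent of $f(n,p,q_{\text{quad}}(p)-1)$ for $p\ge8$? Is it always smaller than the exponent in \eqref{eqn:LLL}?
\end{question}

\end{document}
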